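\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\usepackage{hyperref}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inc}{\mathrm{i}}
\def\X{{\mathbf X}}
\def\anti{\EuScript J}
\def\trace{\EuScript S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Matrix coefficients and duality]{\textbf{Matrix coefficients and duality in the modular pro-$p$ Iwahori-Hecke $\Ext$-algebra}}
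\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over a nonarchimedean local field of residue characteristic $p$, let $I$ be a pro-$p$ Iwahori subgroup, and put $\X=k[G/I]$ for a field $k$ of characteristic $p$.

We give a short proof of the results of Ollivier and Schneider on the algebra $E^*$ of self-extensions of $\X$. These are the product formula, the anti-involution, the duality between $E^i$ and $E^{d-i}$ for $I$ a Poincar\'e group of dimension $d$, and the splitting of $E^d$ into the trivial character and a supersingular part for $G$ almost simple and simply connected. We treat an extension class as a matrix indexed by $G/I$. The product becomes matrix multiplication, the anti-involution becomes transposition, and the duality theorem becomes the identity $\tr(\alpha\beta)=\pm\tr(\beta\alpha)$.
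\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathbf G$ be a split connected reductive group over a nonarchimedean local field $\mathfrak F$ of residue characteristic $p$, and let $I$ be a pro-$p$ Iwahori subgroup of $G=\mathbf G(\mathfrak F)$. We fix a field $k$ of characteristic $p$ and work in the category $\Mod(G)$ of smooth $k$-representations of $G$. The permutation representation $\X=k[G/I]$ gives rise to the graded algebra
\[
  E^*=\Ext^*_{\Mod(G)}(\X,\X)^{\mathrm{op}} ,
\]
in which $E^0$ is the pro-$p$ Iwahori-Hecke algebra $H$. When $I$ is a torsion free $p$-adic Lie group, $E^*$ is the cohomology of a differential graded algebra whose derived category is that of $\Mod(G)$ (\cite{SDGA}).

The basic structure of $E^*$ was determined by Ollivier and Schneider in \cite{OS}. Their central result is a duality theorem. We reprove it, together with the other three results announced in their introduction, under their hypotheses:

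\begin{itemize}
\item[-] The product in $E^*$ is given by an explicit sum of corestrictions of cup products (Proposition \ref{prop:product} and Remark \ref{rem:cosets}; this is \cite{OS} Prop.\ 5.3).
\item[-] Inversion in $G$ induces an involutive anti-automorphism $\anti$ of $E^*$ (Proposition \ref{prop:anti}; \cite{OS} Prop.\ 6.1).
\item[-] If $I$ is a Poincar\'e group of dimension $d$, then $E^i$ vanishes for $i>d$, and for $0\le i\le d$ it is isomorphic as an $H$-bimodule to the finite dual of $E^{d-i}$ twisted by $\anti$ (Proposition \ref{prop:duality}; \cite{OS} Prop.\ 7.18).
\item[-] If moreover $\mathbf G$ is almost simple and simply connected, then $E^d$ is the direct sum of the trivial character and of a union of finite dimensional bimodules which are supersingular on both sides (Corollary \ref{coro:top}; \cite{OS} Prop.\ 8.6 and Cor.\ 8.7).
\end{itemize}

The proof has three ingredients, which we compare with earlier work in turn.

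The first is to attach to $\alpha\in E^*$ its matrix coefficients $\alpha(x,y)$ for $x,y\in G/I$. Such matrices form Venkatesh's function model of the derived Hecke algebra (\cite{Ven} \S2.3 and Appendix A, with $p$ invertible in the coefficients). Ronchetti studied this model in characteristic $p$ in \cite{Ron}, and transposition in it underlies Gehrmann's version of Gelfand's trick (\cite{Geh}). In \cite{OS} \S5.3 the model is matched with $E^*$ only after the Yoneda product has been computed on induced resolutions; see \cite{Kat} for other coefficient rings. Here that computation is not needed. We define $\alpha(x,y)$ as a Yoneda composite, and the product formula is then a single application of the projection formula. The anti-involution and the equivariance of the duality, on both sides at once, follow as they do for ordinary matrices.

The second is the fact that $G$ acts trivially on the top cohomology of its small open subgroups. In \cite{OS} \S\S7.2.1--7.2.3, which builds on \cite{Koz} Thm.\ 7.1, this is proved with Bruhat-Tits group schemes and a sign computation in a Chevalley basis. The appendix to \cite{KOS}, joint with Schwein, uses Moy-Prasad filtrations. Schneider and Sorensen (\cite{SS}) show that the action is through a character, identify it with Kohlhaase's duality character, and apply \cite{Koh} Cor.\ 5.2. The link with the adjoint representation goes back to Lazard. From these works we keep the character and its evaluation as a determinant on a uniform subgroup. By taking a \emph{characteristic} uniform subgroup we need neither an explicit filtration nor any result on dualizing modules.

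The third is a description of the ideal defining supersingularity which is adapted to a given set of simple reflections (Lemma \ref{lemma:ideal}). The idea of adapting the Bernstein basis comes from the classification of the simple supersingular modules by Ollivier and Vign\'eras (\cite{Oll} \S5, \cite{Vig3} \S6), on which \cite{OS} relies. We apply the idea directly to the basis of $E^d$. This avoids the classification, the extension of scalars, the decomposition by idempotents, and the proof that $\anti$ preserves supersingularity.

No result of \cite{OS} is assumed. Apart from elementary homological algebra we use the presentation of $H$ and its Bernstein central elements, recalled in \S\ref{sec:not}, and the theorems of Lazard and Serre on compact $p$-adic Lie groups, recalled in \S\ref{subsec:int}. We stay in the setting of \cite{OS}. For nonsplit groups and other compact open subgroups see \cite{KOS}, and for an anti-involution before passage to cohomology see \cite{HM} \S5.5.

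\section{Notation and preliminaries}\label{sec:not}

The field $\mathfrak F$ may have any characteristic until \S\ref{sec:duality}. Its residue field is $\mathbb F_q$, and $\pi$ is a uniformizer.

\subsection{Weyl groups}\label{subsec:weyl}

A reference for this subsection and the next is \cite{Vig1} \S\S3--4. Let $\mathbf T$ be a split maximal torus whose apartment contains the chamber $C$ corresponding to $I$. Let $T^0$ be the maximal compact subgroup of $T=\mathbf T(\mathfrak F)$ and $T^1=T\cap I$, so that $T^0/T^1=\mathbf T(\mathbb F_q)$. With $N(T)$ the normalizer of $T$ we put
\[
  W_0=N(T)/T,\qquad W=N(T)/T^0=W_{aff}\rtimes\Omega,\qquad \widetilde W=N(T)/T^1 .
\]
The Coxeter group $W_{aff}$ is generated by the set $S_{aff}$ of reflections in the walls of $C$, and $\Omega$ is the stabilizer of $C$. The length function $\ell$ is inflated to $\widetilde W$. The elements of length zero form the preimage $\widetilde\Omega$ of $\Omega$, and their lifts to $N(T)$ normalize $I$. The double cosets $IwI$, for $w\in\widetilde W$, partition $G$. We write $I_w=I\cap wIw^{-1}$.

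For $s\in S_{aff}$ let $A_s$ be the affine root which vanishes on the wall of $s$ and is positive on $C$. Its linear part is a root $\alpha_s$, with coroot $\check\alpha_s$. A Chevalley basis provides a lift $n_s\in N(T)$ of $s$ with $n_s^2=\check\alpha_s(-1)$, whose class in $\widetilde W$ we denote by $\tilde s$. Every $w\in\widetilde W$ has a reduced expression $w=\tilde s_1\cdots\tilde s_n\omega$ with $n=\ell(w)$ and $\omega\in\widetilde\Omega$. The descent set of $w$ is
\begin{equation}\label{f:descent}
  D(w)=\{s\in S_{aff}:\ell(w\tilde s)<\ell(w)\}=\{s\in S_{aff}: A_s<0\text{ on }w^{-1}C\}.
\end{equation}

\subsection{The Hecke algebra}

The algebra $H=\End_G(\X)^{\mathrm{op}}=\X^I$ has as a basis the characteristic functions $\tau_w$ of the double cosets $IwI$. For $s\in S_{aff}$ put
\[
  \tau_s=\tau_{\tilde s},\qquad \theta_s=-\sum_{t\in\mathbb F_q^\times}\tau_{\check\alpha_s(t)},\qquad \tau_s^*=\tau_s+\theta_s .
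\]
The multiplication is determined by
\begin{equation}\label{f:relations}
  \tau_v\tau_w=\tau_{vw}\quad\text{if }\ell(vw)=\ell(v)+\ell(w),\qquad\text{and}\qquad \tau_s\tau_s^*=\tau_s^*\tau_s=0 .
\end{equation}
The trivial character $\chi_{triv}$ of $H$ sends each $\tau_s$ to $0$ and each $\tau_\omega$, for $\omega\in\widetilde\Omega$, to $1$.

\subsection{Supersingular modules}\label{subsec:ss}

Let $\xi\in\mathbb R\otimes X_*(\mathbf T)$ be regular, meaning that no root vanishes on it. A reduced expression $w=\tilde s_1\cdots\tilde s_n\omega$ determines the gallery $C,\ s_1C,\ \dots,\ s_1\cdots s_nC$. Put $b_j=\tau_{s_j}$ if the $j$-th step crosses its wall towards the side to which $\xi$ points, and $b_j=\tau^*_{s_j}$ otherwise. The alcove walk element
\begin{equation}\label{f:walk}
  B_\xi(w)=b_1\cdots b_n\,\tau_\omega
\end{equation}
depends only on $w$ and $\xi$. It is the element $E_o(w)$ of \cite{Vig1} \S5, for a spherical orientation $o$.

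We embed $X_*(\mathbf T)$ into $\widetilde W$ by $\lambda\mapsto\lambda(\pi^{-1})$. For a $W_0$-orbit $\mathcal O\subseteq X_*(\mathbf T)$ the Bernstein element
\begin{equation}\label{f:bernstein}
  z_{\mathcal O}=\sum_{\lambda\in\mathcal O}B_\xi(\lambda)\qquad\text{is central in $H$ and independent of $\xi$}
\end{equation}
(\cite{Vig3} Thm.\ 5.1; see also \cite{Oll} Lemma 3.4). Let $\mathfrak J$ be the span of those $z_{\mathcal O}$ for which $\mathcal O$ consists of elements of positive length. It is an ideal in the central subalgebra spanned by all the $z_{\mathcal O}$. An $H$-module is supersingular if each of its elements is killed by some power of $\mathfrak J$. This is the definition used in \cite{OS} (see \S2.3 and Remark 6.3 there).

\subsection{Operations on extension classes}\label{subsec:operations}

For an open subgroup $U\subseteq G$ we abbreviate $\Ext^*_U=\Ext^*_{\Mod(U)}$. Classes defined over different open subgroups are always restricted to the intersection before they are composed or multiplied, and we omit these restrictions from the notation.

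An injective resolution in $\Mod(G)$ stays injective over $U$, because compact induction is exact. For $M,N$ in $\Mod(G)$, a class in $\Ext^i_U(M,N)$ is therefore a homotopy class of $U$-equivariant chain maps $f$ of degree $i$ between two fixed complexes of $G$-representations. The Yoneda product is composition. Conjugation by $g\in G$ and corestriction from an open subgroup $V\subseteq U$ of finite index are given by
\[
  g_*f=gfg^{-1}\qquad\text{and}\qquad \cores^V_U(f)=\sum_{u\in U/V}ufu^{-1}.
\]
Thus $g_*$ commutes with composition and corestriction, and it fixes every class defined over a group containing $g$. Since $U$-equivariant maps commute with each $u\in U$, we also have the projection formula
\begin{equation}\label{f:projection}
  \psi\circ\cores^V_U(f)\circ\gamma=\cores^V_U(\psi\circ f\circ\gamma)\qquad\text{for $\psi$ and $\gamma$ defined over $U$.}
\end{equation}
If $U$ is compact, then $\Ext^*_U(k,-)=H^*(U,-)$ commutes with direct sums, and composition in $H^*(U,k)$ is the cup product, which is graded commutative.

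\section{Matrix coefficients}

\subsection{The definition}

Put $Y=G/I$, with base point $o$. We write $G_x$, $G_{xy}$, $G_{xyz}$ for the subgroup of $G$ fixing the indicated points of $Y$. The space $\X$ consists of the finitely supported functions on $Y$. For $x\in Y$ we have the $G_x$-equivariant maps
\[
  \inc_x:k\longrightarrow\X\qquad\text{and}\qquad \ev_x:\X\longrightarrow k ,
\]
where $\inc_x(1)$ is the characteristic function of $x$ and $\ev_x$ is evaluation at $x$. The matrix coefficients of $\alpha\in E^i$ are the classes
\[
  \alpha(x,y)=\ev_y\circ\,\alpha\circ\inc_x\ \in H^i(G_{xy},k)\qquad\text{for }x,y\in Y .
\]

\begin{lemma}\label{lemma:matrix}
Taking matrix coefficients identifies $E^i$ with the space of families $c(x,y)\in H^i(G_{xy},k)$ which satisfy $c(gx,gy)=g_*c(x,y)$ for all $g\in G$ and vanish outside finitely many $G$-orbits in $Y^2$.
\end{lemma}
\begin{proof}
The coefficients of $\alpha$ are equivariant because $g_*\inc_x=\inc_{gx}$, $g_*\ev_y=\ev_{gy}$ and $g_*\alpha=\alpha$. The pairs $(o,wo)$, for $w\in\widetilde W$, represent the $G$-orbits in $Y^2$, and the stabilizer $I_w$ of $(o,wo)$ acts trivially on its own cohomology. An equivariant family is therefore the same as an arbitrary choice of classes $c(o,wo)\in H^i(I_w,k)$.

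Let $\X(w)\subseteq\X$ be the space of functions supported on $Iwo\cong I/I_w$. Frobenius reciprocity and Shapiro's lemma give isomorphisms
\[
  E^i\xrightarrow{\ \cong\ }H^i(I,\X)=\bigoplus_{w\in\widetilde W}H^i(I,\X(w))\xrightarrow{\ \oplus\Sh_w\ }\bigoplus_{w\in\widetilde W}H^i(I_w,k).
\]
The first is $\alpha\mapsto\alpha\circ\inc_o$, and $\Sh_w$ is composition with $\ev_{wo}$. Their composite sends $\alpha$ to $(\alpha(o,wo))_w$.
\end{proof}

We write $E^i(w)=H^i(I,\X(w))$ for the space of classes whose matrix is supported on the orbit $G(o,wo)$. For instance, the matrix of $\tau_w$ is the characteristic function of this orbit.

\subsection{Inserting the identity}

The following lemma is the cohomological form of the equation $\mathrm{id}_\X=\sum_y\inc_y\circ\ev_y$.

\begin{lemma}\label{lemma:insert}
Let $U\subseteq G$ be a compact open subgroup, $\gamma\in\Ext^i_U(k,\X)$ and $\psi\in\Ext^j_U(\X,k)$. Then
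\[
  \psi\circ\gamma=\sum_{y\in U\backslash Y}\cores^{U\cap G_y}_U\big((\psi\circ\inc_y)\cup(\ev_y\circ\,\gamma)\big),
\]
with only finitely many nonzero terms.
\end{lemma}
\begin{proof}
As a $U$-representation, $\X$ is the direct sum of the subspaces $k[Uy]$. The projector onto $k[Uy]$ is
\[
  e_y=\sum_{u\in U/(U\cap G_y)}\inc_{uy}\circ\ev_{uy}=\cores^{U\cap G_y}_U(\inc_y\circ\ev_y).
\]
As $H^i(U,-)$ commutes with direct sums, $\gamma$ is the finite sum of the classes $e_y\circ\gamma$. Now apply \eqref{f:projection} to each $\psi\circ e_y\circ\gamma$.
\end{proof}

\section{The product and the anti-involution of $E^*$}

\subsection{The product formula}

The product in $E^*$ is the graded opposite of the Yoneda product, so $\alpha\cdot\beta=(-1)^{ij}\beta\circ\alpha$ for $\alpha\in E^i$ and $\beta\in E^j$.

\begin{proposition}\label{prop:product}
For $\alpha\in E^i$, $\beta\in E^j$ and $x,z\in Y$ we have
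\begin{equation}\label{f:product}
  (\alpha\cdot\beta)(x,z)=\sum_{y\in G_{xz}\backslash Y}\cores^{G_{xyz}}_{G_{xz}}\big(\alpha(x,y)\cup\beta(y,z)\big).
\end{equation}
\end{proposition}
\begin{proof}
Take $U=G_{xz}$, $\gamma=\alpha\circ\inc_x$ and $\psi=\ev_z\circ\,\beta$ in Lemma \ref{lemma:insert}. This writes $(\beta\circ\alpha)(x,z)$ as the sum of the corestrictions of $\beta(y,z)\cup\alpha(x,y)$. Exchanging the two factors gives the sign $(-1)^{ij}$.
\end{proof}

\begin{remark}\label{rem:cosets}
We only use \eqref{f:product}, but here is its translation into the form given in \cite{OS} Prop.\ 5.3. Let $\alpha\in E^i(v)$, $\beta\in E^j(w)$ and $u\in\widetilde W$, and denote lifts to $N(T)$ by a dot. A point $y$ can contribute to $(\alpha\cdot\beta)(o,uo)$ only if $y\in Ivo$ and $(y,uo)\in G(o,wo)$. The map $h\mapsto y=\dot uh^{-1}o$ is a bijection from $I_{v^{-1}}\backslash v^{-1}Iu$ onto $Ivo$. It turns the second condition into $h\in IwI$, and it matches the orbits of $I_{u^{-1}}$, acting on the right, with those of $I_u$. If we write $h=c\dot wc'=\dot v^{-1}a^{-1}\dot u$ with $a,c,c'\in I$, then $(o,y)=a(o,vo)$ and $(y,uo)=a\dot vc(o,wo)$. Hence the component $\gamma_u$ of $\alpha\cdot\beta$ in $E^{i+j}(u)$ satisfies
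\[
  \Sh_u(\gamma_u)=\sum_{h\in I_{v^{-1}}\backslash(v^{-1}Iu\cap IwI)/I_{u^{-1}}}\cores^{I_u\cap\dot uh^{-1}Ih\dot u^{-1}}_{I_u}\big(a_*\Sh_v(\alpha)\cup(a\dot vc)_*\Sh_w(\beta)\big).
\]
The sum is empty unless $IuI\subseteq IvI\cdot IwI$.
\end{remark}

\subsection{Transposition}

By Lemma \ref{lemma:matrix} there is a linear involution $\anti$ of $E^*$ such that
\[
  \anti(\alpha)(x,y)=\alpha(y,x).
\]
We have $\anti(\alpha)(o,w^{-1}o)=(w^{-1})_*\alpha(o,wo)$, which is the formula defining $\anti$ in \cite{OS} \S6. In particular $\anti(\tau_w)=\tau_{w^{-1}}$.

\begin{proposition}\label{prop:anti}
For $\alpha\in E^i$ and $\beta\in E^j$ we have $\anti(\alpha\cdot\beta)=(-1)^{ij}\anti(\beta)\cdot\anti(\alpha)$.
\end{proposition}
\begin{proof}
Expand the coefficient of each side at $(x,z)$ by \eqref{f:product}. The two sums have the same index set and the same corestrictions, and $\alpha(z,y)\cup\beta(y,x)=(-1)^{ij}\anti(\beta)(x,y)\cup\anti(\alpha)(y,z)$.
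\end{proof}

\section{Duality}\label{sec:duality}

From now on we \textbf{assume} that $\mathfrak F$ is a finite extension of $\mathbb Q_p$ and that $I$ has no torsion, and we put $d=\dim_{\mathbb Q_p}G$. For $\mathbf G\neq1$ this holds exactly when $I$ is a Poincar\'e group. One direction is (A) below. Conversely, a Poincar\'e group is torsion free and finitely generated. In characteristic $p$ the first property fails for $I$ if $\mathbf G$ has a root, and the second fails if $\mathbf G$ is a nontrivial torus.

\subsection{Integration on the top cohomology}\label{subsec:int}

Let $\mathcal U$ be the set of torsion free open pro-$p$ subgroups of $G$. It is stable under conjugation and finite intersections, and it contains the groups $G_{xy}$. We use two classical results, extended from $\mathbb F_p$ to $k$ by base change.

\begin{itemize}
\item[(A)] Every $U\in\mathcal U$ is a Poincar\'e group of dimension $d$. Thus the spaces $H^i(U,k)$ are finite dimensional and vanish for $i>d$, the space $H^d(U,k)$ is a line, and the cup product pairs $H^i(U,k)$ and $H^{d-i}(U,k)$ perfectly. For $V\subseteq U$ open, $\cores^V_U$ is bijective in degree $d$. See \cite{Laz} V.2.5.8, \cite{Ser} and \cite{S-CG} I.4.5.
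\item[(B)] Every open pro-$p$ subgroup of $G$ has a characteristic open subgroup $U$ which is uniform, and in particular lies in $\mathcal U$ (\cite{DDMS} Cor.\ 4.3, Thm.\ 4.5 and Cor.\ 8.34). The logarithm maps $U$ bijectively onto a $\mathbb Z_p$-lattice $L$ in the Lie algebra of $G$, transforms conjugation into $\Ad$, and induces a group isomorphism $U/U^p\cong L/pL$ (\cite{DDMS} \S4.3 and Chap.\ 9). The ring $H^*(U,k)$ is the exterior algebra on $H^1(U,k)=\Hom(U/U^p,k)$ (\cite{Laz} V.2.2.6.3 and V.2.2.7.2).
\end{itemize}

We choose an isomorphism $\eta:H^d(I,k)\to k$.

\begin{proposition}\label{prop:int}
There are isomorphisms $\int_U:H^d(U,k)\to k$, for $U\in\mathcal U$, such that $\int_I=\eta$ and
\begin{itemize}
\item[i.] $\int_U\circ\cores^V_U=\int_V$ for every open subgroup $V\subseteq U$;
\item[ii.] $\int_{gUg^{-1}}\circ\,g_*=\int_U$ for every $g\in G$.
\end{itemize}
\end{proposition}
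\begin{proof}
By (A) the lines $H^d(U,k)$ and the corestrictions between them form a cofiltered system of isomorphisms. So the families satisfying i.\ are all proportional, and exactly one has $\int_I=\eta$. For $g\in G$ the family $(\int_{gUg^{-1}}\circ\,g_*)_U$ satisfies i.\ as well. Hence there is a homomorphism $\chi:G\to k^\times$ with
\[
  \textstyle\int_{gUg^{-1}}\circ\,g_*=\chi(g)\int_U\qquad\text{for all }U\in\mathcal U .
\]
We have to show that $\chi=1$.

Suppose that $g$ normalizes some open pro-$p$ subgroup. It then normalizes a uniform subgroup $U$ as in (B), and $\chi(g)$ is the scalar by which it acts on $H^d(U,k)=\bigwedge^d\Hom(L/pL,k)$. Therefore $\chi(g)^{-1}$ is the reduction modulo $p$ of
\[
  {\det}_{\mathbb Z_p}(\Ad(g)\,|\,L)=N_{\mathfrak F/\mathbb Q_p}\big({\det}_{\mathfrak F}\Ad(g)\big).
\]
The algebraic character $\det\circ\Ad$ is trivial on the center and on the derived group of $\mathbf G$, hence on $\mathbf G$. So $\chi(g)=1$.

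It remains to see that such elements generate $G$. By \S\ref{subsec:weyl} the group $G$ is generated by $I$, the lifts of $\widetilde\Omega$, and the $n_s$. The first two kinds of generators normalize $I$. So does $n_s^2\in T^0$, and hence $n_s$ normalizes $I\cap n_sIn_s^{-1}$.
\end{proof}

We now drop the subscript from $\int_U$.

\subsection{The trace}

Pointwise multiplication in $\X$ induces a cup product on $E^*=H^*(I,\X)$. The summation map $\trace=\sum_{y\in Y}\ev_y:\X\to k$ induces $\trace^d:E^d\to H^d(I,k)$. The pairing considered in \cite{OS} is
\[
  \langle\alpha,\beta\rangle=\eta\big(\trace^d(\alpha\cup\beta)\big)\qquad\text{for }\alpha\in E^i,\ \beta\in E^{d-i}.
\]
We compare it with the linear form
\[
  \tr:E^d\longrightarrow k,\qquad \tr(\gamma)=\textstyle\int\gamma(o,o).
\]

\begin{lemma}\label{lemma:trace}
For $\alpha\in E^i$ and $\beta\in E^j$ with $i+j=d$ we have:
\begin{itemize}
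\item[i.] $\displaystyle\langle\alpha,\beta\rangle=\tr(\alpha\cdot\anti(\beta))=\sum_{(x,y)\in G\backslash Y^2}\int\alpha(x,y)\cup\beta(x,y)$;
\item[ii.] $\tr(\alpha\cdot\beta)=(-1)^{ij}\tr(\beta\cdot\alpha)$.
\end{itemize}
\end{lemma}
\begin{proof}
i. By Prop.\ \ref{prop:int}.ii each term of the sum depends only on the orbit of $(x,y)$. So the sum equals $\sum_{y\in I\backslash Y}\int\alpha(o,y)\cup\beta(o,y)$. By \eqref{f:product} and Prop.\ \ref{prop:int}.i this is $\tr(\alpha\cdot\anti(\beta))$. Next, $\trace\circ\inc_y=1$, so Lemma \ref{lemma:insert} with $U=I$ and $\psi=\trace$ gives
\begin{equation}\label{f:S}
  \eta(\trace^d(\gamma))=\sum_{y\in I\backslash Y}\int\gamma(o,y)\qquad\text{for }\gamma\in E^d .
\end{equation}
Since $\ev_y$ is multiplicative, $(\alpha\cup\beta)(o,y)=\alpha(o,y)\cup\beta(o,y)$. Hence the sum also equals $\langle\alpha,\beta\rangle$.

ii. By i., $\tr(\alpha\cdot\beta)$ is the sum over $G\backslash Y^2$ of $\int\alpha(x,y)\cup\beta(y,x)$. Exchange $x$ with $y$, and exchange the two factors.
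\end{proof}

\subsection{The duality theorem}

The finite dual $(E^j)^{\vee,f}=\bigoplus_w\Hom_k(E^j(w),k)$ is the space of linear forms on $E^j$ which vanish on all but finitely many $E^j(w)$. The full dual of $E^j$ is an $H$-bimodule, denoted by $({}^\anti(E^j)^\anti)^\vee$, under the twisted action $(h\,l\,h')(\beta)=l(\anti(h)\cdot\beta\cdot\anti(h'))$.

\begin{proposition}\label{prop:duality}
We have $E^i=0$ for $i>d$. For $0\le i\le d$ the map
\[
  E^i\longrightarrow({}^\anti(E^{d-i})^\anti)^\vee,\qquad\alpha\longmapsto\langle\alpha,-\rangle
\]
is an injective homomorphism of $H$-bimodules, and its image is $(E^{d-i})^{\vee,f}$.
\end{proposition}
\begin{proof}
The vanishing follows from Lemma \ref{lemma:matrix} and (A). By Lemma \ref{lemma:trace}.i the pairing is the orthogonal direct sum, over $w\in\widetilde W$, of the perfect pairings between $H^i(I_w,k)$ and $H^{d-i}(I_w,k)$. This gives the injectivity and the image. For $h,h'\in H$, Lemma \ref{lemma:trace} and Prop.\ \ref{prop:anti} give
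\[
  \langle h\cdot\alpha\cdot h',\beta\rangle=\tr(h\cdot\alpha\cdot h'\cdot\anti(\beta))=\tr(\alpha\cdot h'\cdot\anti(\beta)\cdot h)=\langle\alpha,\anti(h)\cdot\beta\cdot\anti(h')\rangle .\qedhere
\]
\end{proof}

\begin{remark}
The last computation applies equally to $\sigma\in E^a$, $\alpha\in E^i$, $\rho\in E^b$ and $\beta\in E^j$ with $a+i+b+j=d$. It yields $\langle\sigma\cdot\alpha\cdot\rho,\beta\rangle=(-1)^{ai+bj}\langle\alpha,\anti(\sigma)\cdot\beta\cdot\anti(\rho)\rangle$, so the duality respects the action of all of $E^*$.
\end{remark}

\section{The bimodule $E^d$}

We keep the assumptions of \S\ref{sec:duality}. Let $\phi_w\in E^d(w)$ be the class with $\int\phi_w(o,wo)=1$. The $\phi_w$ form a basis of $E^d$, and $\langle\phi_w,\tau_v\rangle=\delta_{w,v}$ by Lemma \ref{lemma:trace}.i.

\subsection{The action of $H$}

\begin{proposition}\label{prop:formulas}
For $w\in\widetilde W$, $\omega\in\widetilde\Omega$ and $s\in S_{aff}$ we have $\phi_w\cdot\tau_\omega=\phi_{w\omega}$ and $\tau_\omega\cdot\phi_w=\phi_{\omega w}$, as well as
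\begin{align*}
  \phi_w\cdot\tau_s&=0&&\text{if }\ell(w\tilde s)>\ell(w),&\tau_s\cdot\phi_w&=0&&\text{if }\ell(\tilde sw)>\ell(w),\\
  \phi_w\cdot\tau_s^*&=\phi_{w\tilde s}&&\text{if }\ell(w\tilde s)<\ell(w),&\tau_s^*\cdot\phi_w&=\phi_{\tilde sw}&&\text{if }\ell(\tilde sw)<\ell(w).
\end{align*}
\end{proposition}
\begin{proof}
We treat the right action, the left one being symmetric. For $h\in H$, Prop.\ \ref{prop:duality} says that the coefficient of $\phi_v$ in $\phi_w\cdot h$ is the coefficient of $\tau_w$ in $\tau_v\anti(h)$. This settles the case $h=\tau_\omega$. Since $\anti(\theta_s)=\theta_s$ and $\tilde s^{-1}=\tilde s\,\check\alpha_s(-1)$, the relations \eqref{f:relations} give
\begin{align*}
  \tau_v\anti(\tau_s)&=-\tau_v\theta_s,&\tau_v\anti(\tau_s^*)&=0&&\text{if }s\in D(v),\\
  \tau_v\anti(\tau_s)&=\tau_{v\tilde s^{-1}},&\tau_v\anti(\tau_s^*)&=\tau_{v\tilde s^{-1}}+\tau_v\theta_s&&\text{if }s\notin D(v).
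\end{align*}
The element $\tau_v\theta_s$ involves only $\tau_u$ with $D(u)=D(v)$. So if $s\notin D(w)$, then $\tau_w$ never occurs in the left column. If $s\in D(w)$, then $\tau_w$ occurs in the right column only for $v=w\tilde s$, and there with coefficient $1$.
\end{proof}

\begin{proposition}\label{prop:split}
The map $\eta\circ\trace^d:E^d\to\chi_{triv}$ is a surjective homomorphism of $H$-bimodules. If $\Omega$ is finite of order prime to $p$, then $\phi=\sum_{\omega\in\widetilde\Omega}\phi_\omega$ spans a sub-bimodule isomorphic to $\chi_{triv}$, and
\[
  E^d=k\phi\oplus\ker(\trace^d).
\]
\end{proposition}
\begin{proof}
By \eqref{f:S} the map sends every $\phi_w$ to $1$. By Prop.\ \ref{prop:formulas} it then sends $\phi_w\cdot\tau_\omega$ to $1$ and $\phi_w\cdot\theta_s$ to $-(q-1)=1$. So it kills $\phi_w\cdot\tau_s$, which is either $0$ or $\phi_{w\tilde s}-\phi_w\cdot\theta_s$. The same holds on the left. Again by Prop.\ \ref{prop:formulas}, the class $\phi$ is fixed by each $\tau_\omega$ and killed by each $\tau_s$, on both sides. Its image $|\widetilde\Omega|=(q-1)^{\dim\mathbf T}|\Omega|$ is nonzero in $k$.
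\end{proof}

\subsection{Supersingularity of the complement}

In this subsection we also \textbf{assume} that $\mathbf G$ is almost simple and simply connected. Then $\Omega=1$. The simple coroots form a basis of $X_*(\mathbf T)$, so the subgroups $\check\alpha_s(\mathbb F_q^\times)$ generate $\widetilde\Omega=\mathbf T(\mathbb F_q)$. The $\alpha_s$ are the simple roots together with the negative of the highest root. Hence there are integers $m_s>0$ such that
\begin{equation}\label{f:highest}
  \sum_{s\in S_{aff}}m_sA_s=1 ,
\end{equation}
and $\sum_sm_s\alpha_s=0$ is, up to a scalar, the only linear relation among the $\alpha_s$.

\begin{lemma}\label{lemma:ideal}
For every nonempty proper subset $D\subset S_{aff}$ we have
\[
  \mathfrak J\subseteq\sum_{s\in D}\tau_s^*H+\sum_{s\notin D}\tau_sH .
\]
\end{lemma}
\begin{proof}
The image of the map $\xi\mapsto(\alpha_s(\xi))_s$ is the hyperplane $\sum_sm_sx_s=0$. As $D$ and its complement are nonempty, there is a $\xi$ with $\alpha_s(\xi)>0$ for $s\in D$ and $\alpha_s(\xi)<0$ for $s\notin D$. These conditions are open, so we may take $\xi$ regular. The function $A_s$ decreases on passing from $C$ to $sC$, so this step goes towards the side to which $\xi$ points exactly when $s\notin D$. If $\ell(\lambda)>0$, the first factor of $B_\xi(\lambda)$ in \eqref{f:walk} is therefore some $\tau_s^*$ with $s\in D$ or some $\tau_s$ with $s\notin D$. Now use this $\xi$ in \eqref{f:bernstein}.
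\end{proof}

For $n\ge0$ let $F_n\subseteq E^d$ be the span of the $\phi_w$ with $\ell(w)\le n$. It is finite dimensional, and it is a sub-bimodule by Prop.\ \ref{prop:formulas}.

\begin{corollary}\label{coro:top}
As an $H$-bimodule, $E^d\cong\chi_{triv}\oplus\ker(\trace^d)$. The second summand is the increasing union of the finite dimensional bimodules $K_n=F_n\cap\ker(\trace^d)$, and
\[
  K_n\cdot\mathfrak J^{n+1}=\mathfrak J^{n+1}\cdot K_n=0 .
\]
In particular each $K_n$ is supersingular both as a left and as a right module.
\end{corollary}
\begin{proof}
The decomposition is Prop.\ \ref{prop:split}. Let $\ell(w)=n\ge1$. The set $D(w)$ is nonempty, and it is proper by \eqref{f:descent} and \eqref{f:highest}. Lemma \ref{lemma:ideal} with $D=D(w)$ and Prop.\ \ref{prop:formulas} give
\[
  \phi_w\cdot\mathfrak J\subseteq\sum_{s\in D(w)}\phi_{w\tilde s}\cdot H\subseteq F_{n-1}.
\]
Thus $F_n\cdot\mathfrak J\subseteq F_{n-1}$.

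The space $F_0$ is the regular representation of the commutative group $\widetilde\Omega$, and every $\tau_s$ acts on it by zero. Lemma \ref{lemma:ideal} with $D=\{s\}$ therefore gives $F_0\cdot\mathfrak J\subseteq F_0\cdot\theta_sH=F_0\cdot\theta_s$. So the elements of $F_0\cdot\mathfrak J$ are fixed by $\check\alpha_s(\mathbb F_q^\times)$ for every $s$, hence by $\widetilde\Omega$, which means that they lie in $k\phi$. Altogether
\[
  K_n\cdot\mathfrak J^{n+1}\subseteq k\phi\cap\ker(\trace^d)=0 .
\]

Finally, a central element $z$ of $H$ acts on $E^d$ in the same way from both sides. Indeed, for $\gamma\in E^d$ and all $h\in H$, Lemma \ref{lemma:trace}.ii gives $\tr(z\cdot\gamma\cdot h)=\tr(\gamma\cdot hz)=\tr(\gamma\cdot z\cdot h)$. Hence $z\cdot\gamma=\gamma\cdot z$ by Lemma \ref{lemma:trace}.i and Prop.\ \ref{prop:duality}.
\end{proof}

\end{document}
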